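\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Rm{\mathrm{Rm}}
\def\scal{\mathrm{scal}}
\def\Vol{\mathrm{Vol}}
\def\e{\varepsilon}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}

\begin{document}

\title[Linear quantification of scalar curvature]
{Linear quantification of scalar curvature under weak convergence using the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured a linear bound on how much a $C^0$-small change of metric can raise the scalar curvature. If the gain is measured against the value at one fixed point, the optimal bound is of square root order, by work of Mazurowski--Yao and Lee. We prove that the linear bound holds, in every dimension and for every background metric, when the two scalar curvatures are compared at the same point. Under an arbitrary bi-Lipschitz bound the $C^0$ norm can be replaced by the $L^1$ norm, and a version of the estimate needs only $L^p$ bounds on the metric and its inverse, with $p>n^2/2$. In particular, scalar curvature lower bounds survive convergence in measure under such bounds.
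\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Scalar curvature involves two derivatives of the metric, and yet its lower bounds pass to $C^0$ limits. This was discovered by Gromov \cite{Gromov2014}. Bamler \cite{Bamler2016} reproved it by Ricci flow, and Burkhardt-Guim \cite{Burkhardt2019} developed that proof into a theory for continuous metrics. Some weaker kinds of convergence also preserve the bounds \cite{MY2,MY3}, while others do not \cite{LeeTopping}.

In \cite[Section 3.1.3]{Gromov4Lecture}, Gromov asked for a rate in his theorem.

\begin{conj}\label{conj:Gromov}
For each smooth metric $g_0$ on $B_{euc}(1)\subset\mathbb{R}^n$ there is a constant $C$ such that every smooth metric $g$ sufficiently $C^0$-close to $g_0$ satisfies
$$\inf_{B_{euc}(1)}\scal_g\leq \scal_{g_0}(0)+C\|g-g_0\|_{L^\infty}.$$
\end{conj}

Mazurowski and Yao \cite{MY1} showed that the exponent $1$ must in general be lowered to $1/2$, and they proved the resulting estimate for $n=3$ using harmonic functions. Lee obtained it in higher dimensions by Ricci--DeTurck flow.

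\begin{thm}[Theorem 1.2 in \cite{Lee2026}]\label{thm:Lee}
Let $n\geq3$ and $\Omega=B_{g_0}(x_0,r)\Subset M^n$, and assume $\sum_{j=0}^2r^j\sup_\Omega|\nabla^j\Rm(g_0)|\leq r^{-2}$. If $\|g-g_0\|_{L^\infty(\Omega)}<\e_n$, then
$$\inf_\Omega\scal_g\leq\scal_{g_0}(x_0)+C_nr^{-2}\|g-g_0\|^{1/2}_{L^\infty(\Omega)}.$$
\end{thm}

The counterexample in \cite{MY1} exploits a strict minimum of $\scal_{g_0}$ at the origin, so it does not exclude a linear bound for $\inf(\scal_g-\scal_{g_0})$. For $n=3$, Mazurowski and Yao bounded this quantity by $C\|g-g_0\|_{L^\infty}^q$ for $C^2$ metrics and every $q<1/2$. They reached the linear rate when $g_0$ is rotationally symmetric \cite[Theorems 3 and 4]{MY1}. Our main result gives the linear rate for every $g_0$, in every dimension, and in the $L^1$ norm. Below, norms and averages are taken with respect to $g_0$ and its volume measure $dv_0$.

\begin{thm}\label{thm:main}
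For $n\geq2$ and $\Lambda\geq1$ there is $C(n,\Lambda)>0$ with the following property. Let $(M^n,g_0)$ be a Riemannian manifold and let $\Omega=B_{g_0}(x_0,r)$ satisfy
\begin{enumerate}
\item[(i)] $\Omega\Subset M$;
\item[(ii)] $\sup_\Omega|\Rm(g_0)|\leq r^{-2}$.
\end{enumerate}
Then every smooth metric $g$ on $\Omega$ with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$ satisfies
$$\inf_\Omega\left(\scal_g-\scal_{g_0}\right)\leq Cr^{-2}\fint_\Omega|g-g_0|\,dv_0\leq Cr^{-2}\|g-g_0\|_{L^\infty(\Omega)}.$$
\end{thm}

There is no assumption of smallness or non-collapsing, and no bound on derivatives of curvature. The linear rate is optimal; see Appendix~\ref{sec:app}. Applying the theorem on a small ball shows that Conjecture~\ref{conj:Gromov} is true as stated whenever $\{\scal_{g_0}\leq\scal_{g_0}(0)\}$ has an interior point, for instance when $\scal_{g_0}$ is constant.

The pointwise bound on $g$ can be replaced by an integral one. Let $\Theta(x)\geq1$ be the smallest number such that $\Theta^{-1}g_0\leq g\leq\Theta g_0$ at $x$.

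\begin{thm}\label{thm:Lp}
For $n\geq2$, $p>n^2/2$ and $\Lambda\geq1$ there is $C(n,p,\Lambda)>0$ such that, if $\Omega$ satisfies {\rm(i)} and {\rm(ii)}, then
$$\inf_\Omega\left(\scal_g-\scal_{g_0}\right)\leq Cr^{-2}\fint_\Omega\left(\Theta^{n/2}-1\right)dv_0$$
for every smooth metric $g$ on $\Omega$ with $\fint_\Omega\Theta^p\,dv_0\leq\Lambda$.
\end{thm}

Estimates in terms of $\scal_{g_0}(x_0)$ now follow by choosing a scale.

\begin{cor}\label{cor:point}
In the setting of Theorem~\ref{thm:main}, suppose that for some $\alpha\in(0,2]$, $K\geq0$ and $\xi\in T^*_{x_0}M$,
\begin{equation}\label{eqn:taylor}
\scal_{g_0}(\exp_{x_0}v)\leq\scal_{g_0}(x_0)+\xi(v)+Kr^{-2-\alpha}|v|^\alpha\quad\text{for }|v|<r.
\end{equation}
Let $1\leq q\leq\infty$ and $\sigma=\Vol_{g_0}(\Omega)^{-1/q}\|g-g_0\|_{L^q(\Omega)}$. Then
$$\inf_\Omega\scal_g\leq\scal_{g_0}(x_0)+C(n,\Lambda,K)\,r^{-2}\sigma^{\frac{\alpha}{\alpha+2+n/q}}.$$
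\end{cor}

All of these exponents are sharp. The case $\alpha=2$, $q=\infty$ contains Theorem~\ref{thm:Lee}. The case $\alpha=2$, $q<\infty$ contains the $L^q$ estimate \cite[Theorem 1.3]{Lee2026}, where $\Lambda$ is close to $1$ and $\Omega$ is non-collapsed.

Gromov also asked in \cite[Section 3.1.3]{Gromov4Lecture} whether lower bounds survive convergence in measure, and he expected this under a uniform bi-Lipschitz bound. For bi-Lipschitz constants close to $1$, it was proved in \cite{MY1} for $n=3$ and in \cite{Lee2026} for $n\geq 3$. Recently Mazurowski and Yao \cite{MY3} allowed any constant on closed three-manifolds, and showed that the statement fails if no bound is imposed. In dimension three they also treated convergence of $g_i$ and $g_i^{-1}$ in $L^p$, for large $p$, assuming almost Euclidean entropy. They asked whether that assumption can be dropped \cite[Question 9]{MY3}. The next result confirms Gromov's expectation in all dimensions, and answers the latter question for $p>n^2/2$.

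\begin{cor}\label{cor:measure}
Let $n\geq2$ and $p>n^2/2$. Let $g_i$ $(i\geq 1)$ and $g_0$ be smooth metrics on $M^n$ such that
\begin{enumerate}
\item[(a)] $g_i\to g_0$ locally in measure;
\item[(b)] $g_i$ and $g_i^{-1}$ are bounded in $L^p_{loc}$;
\item[(c)] $\scal_{g_i}\geq\kappa$ for a continuous function $\kappa$.
\end{enumerate}
Then $\scal_{g_0}\geq\kappa$. More precisely, for all $K\in\mathbb{R}$ and $0\leq\phi\in C_c(M)$,
\begin{equation}\label{eqn:usc}
\limsup_{i\to\infty}\int_M\phi\min\{\scal_{g_i},K\}\,dv_0\leq\int_M\phi\,\scal_{g_0}\,dv_0.
\end{equation}
\end{cor}

For an earlier result on integral lower bounds, under $C^0$ convergence, see \cite{HuangLee}. We do not know whether the threshold $n^2/2$ is optimal, and the range $1\leq p\leq n^2/2$ is not settled here.

Our proof rests on an inequality that becomes an equality for $g=g_0$, whatever the curvature of $g_0$. We twist the Dirac operator of $g$ by the spinor bundle of $g_0$, as in the work of Llarull \cite{Llarull}, Goette--Semmelmann \cite{GS} and Lott \cite{Lott}. We then add the potential used by Witten \cite{Witten} in Morse theory, for a function $f$ that blows up at the boundary of a small ball. The use of Callias-type potentials to localize scalar curvature comparisons goes back to work of Zhang and Cecchini--Zeidler, among others \cite{Zhang,CZ}. Gromov \cite{Gromov4Lecture} had already derived the qualitative $C^0$ theorem from a spinorial comparison with convex Euclidean domains.

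The comparison theorems of \cite{Llarull,GS,Lott} need the curvature operator of $g_0$ to be nonnegative. Here the convexity of $f$ takes the place of this sign condition. It forces the lowest eigenvalue of the Weitzenb\"ock term to be attained on $0$-forms, where the curvature of $g_0$ contributes exactly $-\frac14\scal_{g_0}$. The outcome is a Schr\"odinger inequality in which derivatives of $g$ enter only through $\scal_g$. The linear rate then follows by perturbing the ground state $e^{-f}$.

Organization of the paper. Section~\ref{sec:dirac} derives the Schr\"odinger inequality, and Section~\ref{sec:local} estimates its quadratic form. The results above are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:app} contains the examples.

\section{The deformed Dirac operator}\label{sec:dirac}

In this section and the next, $B=B_{euc}(1)\subset\mathbb{R}^n$, and $g_0,g$ are smooth metrics on $\overline B$. Norms and operators without a subscript refer to $g_0$. Write $(d+d^*)^2=\nabla^*\nabla+\cW$ on differential forms. The endomorphism $\cW$ preserves degree, vanishes on functions, and has operator norm at most $C_n|\Rm(g_0)|$. We assume
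\begin{equation}\label{eqn:model}
\left\{
\begin{array}{l}
\frac12g_{euc}\leq g_0\leq2g_{euc},\quad|\Rm(g_0)|\leq1,\quad\|\cW\|\leq1;\\[2mm]
\big|\nabla|x|^2\big|=2|x|,\quad g_0\leq\nabla^2|x|^2\leq3g_0,
\end{array}
\right.
\end{equation}
where $|x|$ is the Euclidean length. Fix an integer $k\geq1$. In this section $C$ depends only on $n$ and $k$. Put
$$s=1-|x|^2,\qquad f=s^{-k},\qquad h=s^{-k-1}\geq1,\qquad V_0=|df|^2-\Delta f.$$
Since $|df|^2=4k^2(1-s)h^2$ and $\nabla^2f=kh\nabla^2|x|^2+k(k+1)s^{-k-2}ds\otimes ds$, we have
\begin{equation}\label{eqn:f}
g_0\leq\nabla^2f\leq Cs^{-k-2}g_0,\qquad|df|\leq Ch,\qquad h^2-C\leq V_0\leq Ch^2.
\end{equation}
Moreover $(-\Delta+V_0)e^{-f}=0$.

Let $\cH$ be the space of $u\in H^1_{loc}(B)$ for which
$$\|u\|^2:=\int_B\left(|du|_g^2+h^2u^2\right)dv_g<\infty.$$
As a topological vector space it does not depend on $g$. The cutoff functions
$$\eta_\tau=\min\{1,(s/\tau-1)_+\},\qquad 0<\tau<1/2,$$
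satisfy $|d\eta_\tau|\leq4/s\leq4h$, with $d\eta_\tau$ supported in $\{\tau\leq s\leq2\tau\}$. Hence $C_c^\infty(B)$ is dense in $\cH$, and $\cH\subset H^1_0(B)$ embeds compactly in $L^2$.

Following \cite{BG}, write $g=g_0(b\,\cdot,b\,\cdot)$ with $b$ positive and self-adjoint. Fix a $g_0$-orthonormal frame $E_i$ on $\overline B$, with coframe $E^i$. Then $e_i=b^{-1}E_i$ is a $g$-orthonormal frame. If $\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $g$ relative to $g_0$, then
$$|e_i-E_i|\leq\beta:=\max_j|\lambda_j^{-1/2}-1|.$$

We trivialize $\cS=\Lambda^*T^*B$ by the $E^i$ and give it the metric induced by $g_0$. Let $\cS^\pm$ be its even and odd parts, and let $\cH^\pm$ be the sections of $\cS^\pm$ with components in $\cH$. The constant matrices
$$c_i=E^i\wedge-\,\iota_{E_i},\qquad\hat c_i=E^i\wedge+\,\iota_{E_i}$$
are skew-symmetric and symmetric respectively, and they satisfy
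$$c_ic_j+c_jc_i=-2\delta_{ij},\qquad\hat c_i\hat c_j+\hat c_j\hat c_i=2\delta_{ij},\qquad c_i\hat c_j+\hat c_jc_i=0.$$
With $\omega_{ij}=g(\nabla^ge_i,e_j)$ and $\omega^0_{ij}=g_0(\nabla E_i,E_j)$, define
$$\nabla^\cS=d+\frac14\sum_{i,j}\left(\omega_{ij}c_ic_j-\omega^0_{ij}\hat c_i\hat c_j\right),\qquad D=\sum_ic_i\nabla^\cS_{e_i},$$
where $d$ acts on components. This connection is metric, and
$$[\nabla^\cS,c_i]=\sum_j\omega_{ij}c_j,\qquad[\nabla^\cS,\hat c_i]=\sum_j\omega^0_{ij}\hat c_j.$$
Thus $D$ is the Dirac operator of a Clifford module over $(B,g)$. The operator
$$\cD=D+\sum_j(E_jf)\,\hat c_j$$
exchanges $\cS^\pm$ and is formally self-adjoint in $L^2(dv_g)$. For $g=g_0$, the connection $\nabla^\cS$ is the Levi-Civita connection on forms, $D=d+d^*$, and $\cD e^{-f}=0$.

\begin{lma}\label{lma:weitz}
There is $C_1(n,k)$ such that, with
$$V:=V_0-C_1\left(\beta s^{-k-2}+\beta^2\right),$$
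every $\psi\in\cH^\pm$ satisfies
$$\int_B|\cD\psi|^2dv_g\geq\int_B\left(|\nabla^\cS\psi|_g^2+\Big(V+\frac{\scal_g-\scal_{g_0}}4\Big)|\psi|^2+|\psi'|^2\right)dv_g,$$
where $\psi'$ is the part of $\psi$ of positive degree.
\end{lma}

\begin{proof}
Let $R^0$ be the curvature tensor of $g_0$. The products $c_ic_j$ and $\hat c_l\hat c_m$ commute, so the twisting curvature of $\nabla^\cS$ is
$$F(X,Y)=-\frac14\sum_{l,m}\langle R^0(X,Y)E_l,E_m\rangle\hat c_l\hat c_m.$$
The Lichnerowicz formula \cite[Theorem 3.52]{BGV} reads
$$D^2=(\nabla^\cS)^*\nabla^\cS+\frac14\scal_g+\frac12\sum_{i,j}c_ic_jF(e_i,e_j).$$
Since $c_i$ and $\hat c_j$ anticommute, it follows that
\begin{align*}
\cD^2&=(\nabla^\cS)^*\nabla^\cS+\frac14\scal_g+|df|^2+\cK(e),\\
\cK(e)&:=\sum_{i,j}\Big(\frac12c_ic_jF(e_i,e_j)+\nabla^2f(e_i,E_j)\,c_i\hat c_j\Big).
\end{align*}
Let $\cK(E)$ be the same expression with $E_i$ in place of $e_i$. By \eqref{eqn:model} and \eqref{eqn:f}, the operator norm of $\cK(e)-\cK(E)$ is at most $C_1(\beta s^{-k-2}+\beta^2)$.

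The Lichnerowicz formula for $g=g_0$ gives $\frac12\sum c_ic_jF(E_i,E_j)=\cW-\frac14\scal_{g_0}$. Therefore
$$\cK(E)=-\frac14\scal_{g_0}-\Delta f+\Big(\cW+2\sum_{i,j}\nabla^2f(E_i,E_j)\,E^i\wedge\iota_{E_j}\Big).$$
The last bracket preserves degree and vanishes on functions. On forms of degree $l\geq1$ it is at least $-1+2l\geq1$, because $\nabla^2f\geq g_0$. This proves the inequality for compactly supported smooth $\psi$. The general case follows by density.
\end{proof}

Define the quadratic form
$$\cQ(u)=\int_B\left(|du|_g^2+Vu^2\right)dv_g,\qquad u\in\cH.$$

\begin{prop}\label{prop:index}
There is a nonzero $u\in\cH$ such that
$$\cQ(u)+\frac14\int_B(\scal_g-\scal_{g_0})\,u^2\,dv_g\leq0.$$
\end{prop}

\begin{proof}
It suffices to find a nonzero $\psi\in\cH^+$ with $\cD\psi=0$. Then $u=|\psi|$ works, by Lemma~\ref{lma:weitz} and Kato's inequality $|du|_g\leq|\nabla^\cS\psi|_g$.

For $t\in[0,1]$, let $\cD_t:\cH^+\to L^2(\cS^-)$ be the operator built from $(1-t)g_0+tg$ in place of $g$. These operators are bounded and depend continuously on $t$ in norm. For each $t$, the functions $\beta$ and $\scal$ of this metric are bounded on $B$, and $s^{-k-2}=o(h^2)$ as $s\to0$. So Lemma~\ref{lma:weitz} bounds the $\cH^+$ norm of $\psi$ by a multiple of $\|\cD_t\psi\|_{L^2}+\|\psi\|_{L^2}$. Since $\cH\subset L^2$ is compact, $\cD_t$ has closed range and finite dimensional kernel. The index of such operators, with values in $\mathbb{Z}\cup\{-\infty\}$, is locally constant \cite[Theorem IV.5.17]{Kato}. As $e^{-f}\in\ker\cD_0$, it remains to prove that $\cD_0$ is onto. Its index is then at least $1$, and hence $\ker\cD_1\neq0$.

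So let $g=g_0$. For $v\in\cH$, integration by parts gives
$$\int_B(|dv|^2+V_0v^2)\,dv_0=\int_B|dv+v\,df|^2dv_0\geq0.$$
If $\phi\in\cH^-$, then $\phi'=\phi$. By Lemma~\ref{lma:weitz} and Kato's inequality, $\int|\cD\phi|^2$ is at least $\int|\phi|^2$. It is also at least $\int(h^2-C)|\phi|^2$. Hence $\int h^2|\phi|^2\leq C\int|\cD\phi|^2$.

Suppose $\psi\in L^2(\cS^-)$ is orthogonal to the range of $\cD_0$. Then $\cD\psi=0$ weakly, and $\psi$ is smooth in $B$. Taking $\phi=\eta\psi$, with $\eta$ Lipschitz and compactly supported, we get
$$\int_Bh^2\eta^2|\psi|^2dv_0\leq C\int_B|d\eta|^2|\psi|^2dv_0.$$
The choice $\eta=(s-\tau)_+$, $\tau\to0$, shows that $sh\psi\in L^2$, and so $\psi/s\in L^2$. For the choice $\eta=\eta_\tau$, the right hand side then tends to $0$. Thus $\psi=0$.
\end{proof}

\section{Local estimates of the quadratic form}\label{sec:local}

We keep the notation of Section~\ref{sec:dirac}, and assume
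\begin{equation}\label{eqn:Lambda}
\int_B\Theta^p\,dv_0\leq\Lambda,\qquad p>\frac{n^2}2.
\end{equation}
Fix $k$ so large that $\gamma:=p-n^2/2-n/k>0$. Constants now depend only on $n,p,\Lambda$ and on any parameter shown as a subscript of $C$. Lebesgue norms refer to $dv_0$ unless another measure is indicated. Put
$$\theta=\Theta^{n/2},\qquad W=\Theta^{n/2+1/k}-1\geq\theta-1,\qquad\cE=\int_B(\theta-1)\,dv_0.$$
By \eqref{eqn:Lambda}, $\|\theta\|_{L^n}+\|W\|_{L^n}\leq C$. For $L\geq1$ we also have
\begin{equation}\label{eqn:W}
\int_{\{\Theta>L\}}W^ndv_0\leq\Lambda L^{-\gamma},\qquad\int_{\{\Theta\leq L\}}W^ndv_0\leq C_L\cE.
\end{equation}
In particular $\|W\|_{L^n}$ tends to $0$ with $\cE$, uniformly in $g$ and $g_0$.

Write $dv_g=J\,dv_0$, and define $A$ by $J\langle\xi,\zeta\rangle_g=\langle A\xi,\zeta\rangle$ for covectors $\xi,\zeta$. Both $J$ and the eigenvalues $J/\lambda_i$ of $A$ lie in $[\theta^{-1},\theta]$. Therefore
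\begin{equation}\label{eqn:A}
|J-1|\leq\theta-1,\qquad\|A^{\pm1}-I\|\leq\theta-1,\qquad0\leq A+A^{-1}-2I\leq(\theta-1)I.
\end{equation}
Next we note that
\begin{equation}\label{eqn:beta}
(\beta+\beta^2)J\leq C(\theta-1),\qquad\beta^{2+2/k}J\leq CW.
\end{equation}
If $\Theta\leq2$, this follows from $\beta\leq\Theta-1$. If $\Theta>2$ and $\beta\leq1$, it follows from $J\leq\theta\leq2(\theta-1)$. In the remaining case $1<\beta\leq\lambda_1^{-1/2}$, so that $\beta^2J\leq\lambda_1^{-1/2}(\lambda_2\cdots\lambda_n)^{1/2}\leq\theta$ and $\beta^{2/k}\leq\Theta^{1/k}$, and \eqref{eqn:beta} follows again.

Young's inequality gives $C_1\beta s^{-k-2}\leq\frac12h^2+C\beta^{2+2/k}$. Combining this with \eqref{eqn:f}, \eqref{eqn:A} and \eqref{eqn:beta}, we obtain
\begin{equation}\label{eqn:V}
VJ\geq\Big(\frac12h^2-C_2\Big)J-C_2W,\qquad|VJ-V_0|\leq Ch^2(\theta-1).
\end{equation}

We use a weighted Sobolev inequality that is standard for non-uniformly elliptic equations; compare \cite{Trudinger}. Let $U\subseteq B$ be a concentric ball. Let $v\in H^1(U)$ have either zero trace or zero Lebesgue mean. Then, for every function $G\geq0$,
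\begin{equation}\label{eqn:sob}
\int_UGv^2\,dv_0\leq C\|G\|_{L^n}\int_U|dv|_g^2\,dv_g.
\end{equation}
Indeed, the inequalities of H\"older and Sobolev--Poincar\'e give
\begin{align*}
\int_UGv^2dv_0&\leq\|G\|_{L^n}\|v\|^2_{L^{\frac{2n}{n-1}}(U)}\leq C\|G\|_{L^n}\|dv\|^2_{L^{\frac{2n}{n+1}}(U)}\\
&\leq C\|G\|_{L^n}\|\theta\|_{L^n}\int_U\theta^{-1}|dv|^2dv_0,
\end{align*}
and $A\geq\theta^{-1}I$.

\begin{lma}\label{lma:coercive}
There are a constant $C_3$ and a concentric ball $B'\Subset B$, depending only on $n,p,\Lambda$, such that
$$\cQ(u)\geq\frac14\|u\|^2-C_3\int_{B'}u^2\,dv_g\quad\text{for all }u\in\cH.$$
\end{lma}

\begin{proof}
By \eqref{eqn:W} and \eqref{eqn:sob}, we can fix $L$ so that $C_2\int_{\{\Theta>L\}}Wu^2dv_0\leq\frac18\|u\|^2$. On $\{\Theta\leq L\}$ we have $W\leq C_LJ$. Hence \eqref{eqn:V} gives $\cQ(u)\geq\frac38\|u\|^2-C_3\int_Bu^2dv_g$. Choose $B'$ so that $h^2\geq8C_3$ outside $B'$.
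\end{proof}

The function $u_0=e^{-f}$ is almost a null vector for the bilinear form associated with $\cQ$.

\begin{lma}\label{lma:null}
We have $|\cQ(u_0)|\leq C\cE$, and $|\cQ(u_0,\varphi)|\leq C\cE^{1/2}\|\varphi\|$ for all $\varphi\in\cH$.
\end{lma}

\begin{proof}
Since $(-\Delta+V_0)u_0=0$,
$$\cQ(u_0,\varphi)=\int_B\langle(A-I)du_0,d\varphi\rangle\,dv_0+\int_B(VJ-V_0)u_0\varphi\,dv_0.$$
The functions $|du_0|$ and $h^2u_0$ are bounded by $C$. So the first assertion follows from \eqref{eqn:A} and \eqref{eqn:V}. For general $\varphi$, the first integral is bounded in absolute value by
$$\Big(\int_B\langle(A+A^{-1}-2I)du_0,du_0\rangle dv_0\Big)^{\frac12}\Big(\int_B\langle A\,d\varphi,d\varphi\rangle dv_0\Big)^{\frac12}\leq C\cE^{\frac12}\|\varphi\|.$$
By \eqref{eqn:sob}, the second is bounded by
\[C\int_B(\theta-1)|\varphi|\,dv_0\leq C\cE^{\frac12}\Big(\int_B\theta\varphi^2dv_0\Big)^{\frac12}\leq C\cE^{\frac12}\|\varphi\|.\qedhere\]
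\end{proof}

On a hyperplane transverse to $u_0$, the form is uniformly positive.

\begin{lma}\label{lma:gap}
There are $\e_1,c_0>0$ such that, if $\cE\leq\e_1$, then $\cQ(\varphi)\geq c_0\|\varphi\|^2$ for all $\varphi\in\cH$ with $\int_{B'}e^f\varphi\,dx=0$.
\end{lma}

\begin{proof}
Take $\tau$ so small that $B'\subset\{s\geq2\tau\}$, and that $V_0\geq0$ and $h^2\geq2C_2$ on $\{s\leq2\tau\}$. Put $\eta=\eta_\tau$ and $Y=\eta A^{-1}df$. Then $2\varphi\langle d\varphi,Y\rangle_gJ=\eta\langle d(\varphi^2),df\rangle$. Expanding the square and integrating by parts with respect to $g_0$, we find
\begin{align*}
\cQ(\varphi)&=\int_B|d\varphi+\varphi Y|_g^2\,dv_g+\int_BZ\varphi^2\,dv_0,\\
Z&:=VJ+\eta\Delta f+\langle d\eta,df\rangle-\eta^2\langle A^{-1}df,df\rangle.
\end{align*}
On $\{s<\tau\}$ we have $Z=VJ\geq-C_2W$. On $\{s\geq\tau\}$ we use \eqref{eqn:A}, \eqref{eqn:V} and $\eta^2\leq\eta$ to get
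$$Z\geq(1-\eta)V_0+\langle d\eta,df\rangle-C_\tau W\geq\langle d\eta,df\rangle-C_\tau W.$$
On the support of $d\eta$ we have $(2\tau)^{-2}\leq h\leq C_\tau$ and $1\leq J+W$. There it follows that
$$|\langle d\eta,df\rangle|\leq C\tau^{-1}h\leq C\tau h^2\leq C\tau h^2J+C_\tau W.$$
Thus $Z\geq-C\tau h^2J-C_\tau W$ almost everywhere in $B$.

On $B'$ we have $\eta=1$, and so
$$|Y-df|_g^2J=\langle(A+A^{-1}-2I)df,df\rangle\leq CW.$$
Also $d\varphi+\varphi\,df=e^{-f}d(e^f\varphi)$. Applying \eqref{eqn:sob} on $B'$ with $v=e^f\varphi$ and $G=J\leq\theta$, we obtain
\begin{align*}
\int_{B'}|d\varphi+\varphi Y|_g^2dv_g&\geq\frac12\int_{B'}e^{-2f}|d(e^f\varphi)|_g^2dv_g-C\int_BW\varphi^2dv_0\\
&\geq c_1\int_{B'}\varphi^2dv_g-C\int_BW\varphi^2dv_0,
\end{align*}
where $c_1>0$ does not depend on $\tau$. One more use of \eqref{eqn:sob}, now on $B$, yields
$$\cQ(\varphi)\geq c_1\int_{B'}\varphi^2dv_g-\left(C\tau+C_\tau\|W\|_{L^n}\right)\|\varphi\|^2.$$
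Choose first $\tau$ and then, using \eqref{eqn:W}, $\e_1$ so that the bracket is at most $c_1/(8C_3)$. Multiply by $C_3/c_1$ and add the inequality of Lemma~\ref{lma:coercive}. This gives $(1+C_3/c_1)\cQ(\varphi)\geq\frac18\|\varphi\|^2$.
\end{proof}

\begin{prop}\label{prop:local}
Assume \eqref{eqn:model} and \eqref{eqn:Lambda}. There are $\e_0,C_4>0$, depending only on $n,p,\Lambda$, such that the following hold.
\begin{enumerate}
\item[(a)] If $\cE\leq\e_0$ and $P$ is a measurable function with $|P|\leq\e_0$ and $P\leq\scal_g-\scal_{g_0}$, then
$$\int_BPe^{-2f}dv_0\leq C_4\cE+C_4\int_BP^2e^{-2f}dv_0.$$
\item[(b)] For any value of $\cE$, we have $\inf_B(\scal_g-\scal_{g_0})\leq C(n,p,\Lambda)\,\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\e_0=\min\{1,\e_1,c_0\}$, and let $u$ be given by Proposition~\ref{prop:index}.

(a) Write $u=au_0+\varphi$, where $a$ is the Lebesgue mean of $e^fu$ over $B'$. Then Lemma~\ref{lma:gap} applies to $\varphi$. Together with Lemma~\ref{lma:null}, it gives
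\begin{align*}
0&\geq\cQ(u)+\frac14\int_BPu^2dv_g\\
&\geq\frac{a^2}4\int_BPu_0^2\,dv_g-Ca^2\cE-C|a|\left(\cE^{1/2}+\|Pu_0\|_{L^2(dv_g)}\right)\|\varphi\|+\frac{3c_0}4\|\varphi\|^2.
\end{align*}
If $a=0$, then $\varphi=0$, which is impossible since $u\neq0$. Apply Young's inequality to the mixed term and divide by $a^2$. This proves (a) with $dv_g$ in place of $dv_0$. By \eqref{eqn:A}, changing the measure alters each integral by at most $\cE$.

(b) We may assume that the infimum $\kappa$ is positive. Proposition~\ref{prop:index} and Lemma~\ref{lma:coercive} give $\kappa\leq4C_3$. So it suffices to treat small $\cE$. Apply (a) to the constant $P=\min\{\kappa,\e_0,1/(2C_4)\}$. This gives $P\leq C\cE$. For $\cE$ small enough, the minimum must therefore be $\kappa$, and (b) follows.
\end{proof}

\section{Quantification under weak convergence}\label{sec:proof}

As in \cite{Lee2026}, we deal with collapsing by lifting to the tangent space. To lift integral bounds as well, we count preimages in the manner of \cite{CGT}.

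\begin{lma}\label{lma:lift}
There is $\delta(n)\in(0,1/4)$ such that the following holds whenever $\Omega$ satisfies {\rm(i)} and {\rm(ii)}. Identify $T_{x_0}M$ isometrically with $\mathbb{R}^n$, and let $\Phi(x)=\exp_{x_0}(\delta rx)$. Then $\tilde g_0=(\delta r)^{-2}\Phi^*g_0$ is a metric on $\overline B$ satisfying \eqref{eqn:model}, and for every measurable $G\geq0$,
\begin{equation}\label{eqn:lift}
\int_BG\circ\Phi\,dv_{\tilde g_0}\leq C_n\fint_\Omega G\,dv_0.
\end{equation}
\end{lma}

\begin{proof}
By the Rauch comparison theorem, $\exp_{x_0}$ is a local diffeomorphism on $\{|v|<r\}$. We have $|\Rm(\tilde g_0)|\leq\delta^2$. For small $\delta$, the Gauss lemma and the Rauch and Hessian comparison theorems therefore give \eqref{eqn:model}.

Put $\rho=\delta r$, and let $N(y,t)$ be the number of $v$ with $|v|<t$ and $\exp_{x_0}v=y$. Any two points $y,z\in B_{g_0}(x_0,\rho)$ are joined by a path of length less than $2\rho$. Lift this path starting from each preimage of $y$ in $\{|v|<\rho\}$. By the Gauss lemma the lifts stay in $\{|v|<3\rho\}$, and by uniqueness of lifts their endpoints are distinct. So $N(y,\rho)\leq N(z,3\rho)$. Integrating in $z$, we obtain
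$$N(y,\rho)\,\Vol_{g_0}(B_{g_0}(x_0,\rho))\leq\Vol_{\exp_{x_0}^*g_0}\{|v|<3\rho\}\leq C_n\rho^n.$$
The left hand side of \eqref{eqn:lift} equals $\rho^{-n}\int N(y,\rho)G(y)\,dv_0(y)$. It is thus at most $C_n\fint_{B_{g_0}(x_0,\rho)}G\,dv_0$, and the Bishop--Gromov inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $\tilde g=(\delta r)^{-2}\Phi^*g$, which is smooth on $\overline B$. The distortion of $\tilde g$ relative to $\tilde g_0$ is $\Theta\circ\Phi$. By \eqref{eqn:lift}, the pair $\tilde g,\tilde g_0$ satisfies \eqref{eqn:Lambda} with $C_n\Lambda$ in place of $\Lambda$, and $\cE\leq C_n\fint_\Omega(\Theta^{n/2}-1)\,dv_0$. Since
$$\scal_{\tilde g}-\scal_{\tilde g_0}=(\delta r)^2(\scal_g-\scal_{g_0})\circ\Phi,$$
the theorem follows from Proposition~\ref{prop:local}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\Theta\leq\Lambda$, so $\Theta^{n/2}-1\leq C(n,\Lambda)|g-g_0|$. Apply Theorem~\ref{thm:Lp} with $p=n^2$.
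\end{proof}

\begin{rem}
The constant does not involve derivatives of curvature. Hence the $L^\infty$ estimate in Theorem~\ref{thm:main} also holds for $C^2$ metrics $g_0$ and $g$. To see this, apply it on balls of radius $r/2$ to smooth approximations converging in $C^2_{loc}$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
We may assume $\sigma>0$. Lift both metrics to $B$ as above. Then $\|\tilde g-\tilde g_0\|_{L^q(B,\tilde g_0)}\leq C_n\sigma$ by \eqref{eqn:lift}. By \eqref{eqn:taylor}, there is a linear function $\tilde\xi$ such that
$$\scal_{\tilde g_0}(x)\leq\scal_{\tilde g_0}(0)+\tilde\xi(x)+K|x|^\alpha.$$
Given $0<t\leq1/10$, choose $y$ with $|y|=2t$ such that $\tilde\xi\leq0$ on $B_{euc}(y,2t)$. The ball $B_{\tilde g_0}(y,t)$ is contained in $B_{euc}(y,2t)$ and has volume at least $C_n^{-1}t^n$. On it, $\scal_{\tilde g_0}\leq\scal_{\tilde g_0}(0)+16Kt^\alpha$. Theorem~\ref{thm:main} on this ball and H\"older's inequality give
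$$(\delta r)^2\Big(\inf_\Omega\scal_g-\scal_{g_0}(x_0)\Big)\leq16Kt^\alpha+C(n,\Lambda)\,t^{-2-n/q}\sigma.$$
Since $\sigma\leq\sqrt n\Lambda$, we may take $t=\frac1{10}\big(\sigma/(\sqrt n\Lambda)\big)^{1/(\alpha+2+n/q)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
The inequality $\scal_{g_0}\geq\kappa$ follows from \eqref{eqn:usc} by taking $K\geq\max_{\operatorname{supp}\phi}\kappa$ and varying $\phi$. To prove \eqref{eqn:usc}, fix an open set $U\Subset M$ containing $\operatorname{supp}\phi$. The functions
$$P_i=\min\{\scal_{g_i},K\}-\scal_{g_0}$$
are bounded on $U$ by some constant $K'$. Pass to a subsequence that realizes the upper limit and along which $P_i\to P$ weakly-$*$ in $L^\infty(U)$. It suffices to show that $P(y)\leq0$ at every Lebesgue point $y\in U$.

Fix $p'\in(n^2/2,p)$. The distortions $\Theta_i\leq|g_i|+|g_i^{-1}|$ are bounded in $L^p(U)$ and tend to $1$ in measure. Hence $\Theta_i^{p'}\to1$ in $L^1(U)$.

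For small $t$, the map $\Phi_t(x)=\exp_y(tx)$ embeds $\overline B$ in $U$, and $\tilde g_0=t^{-2}\Phi_t^*g_0$ satisfies \eqref{eqn:model}. For fixed $t$ and large $i$, the metrics $t^{-2}\Phi_t^*g_i$ satisfy \eqref{eqn:Lambda} with exponent $p'$ and with a constant $\Lambda$ depending only on $n$. Moreover $\cE\to0$ as $i\to\infty$. Thus the constants $\e_0,C_4$ and the function $f$ do not depend on $t$ or $i$. When $t^2K'\leq\e_0$, we apply Proposition~\ref{prop:local}(a) to $t^2P_i\circ\Phi_t$ and let $i\to\infty$. This gives
$$\int_B(P\circ\Phi_t)\,e^{-2f}dv_{\tilde g_0}\leq C(n,p')\,K'^2\,t^2.$$
As $t\to0$, the left hand side converges to $P(y)\int_Be^{-2f}dx$. Hence $P(y)\leq0$.
\end{proof}

\appendix

\section{Sharpness of the exponents}\label{sec:app}

Both examples use the formula
$$\scal_{e^{2w}g_0}=e^{-2w}\left(\scal_{g_0}-2(n-1)\Delta w-(n-1)(n-2)|dw|^2\right).$$

We first show that the linear rate in Theorems~\ref{thm:main} and~\ref{thm:Lp} cannot be improved for any $g_0$. Let $\overline\Omega$ lie in a coordinate chart, and put $v=-e^{Nx^1}$. For $N$ large, $-(n-1)\Delta v-\scal_{g_0}v>0$ on $\overline\Omega$. For small $\e>0$, the metric $g=e^{2\e v}g_0$ then satisfies $\scal_g-\scal_{g_0}\geq c\e$ on $\Omega$, while $\|g-g_0\|_{L^\infty}\leq C\e$.

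For Corollary~\ref{cor:point} with $\alpha=2$, sharpness is shown in \cite{MY1} and \cite[Appendix A]{Lee2026}. The following variant of that construction covers every $\alpha$. Let $\chi\in C_c^\infty(B_{euc}(1))$ be radial and equal to $|x|^2$ near the origin. For small $t>0$, set
$$g=g_{euc},\qquad g_0=e^{2w}g_{euc},\qquad w=t^{2+\alpha}\chi(x/t),\qquad\Omega=B_{g_0}(0,1).$$
Then $|\Rm(g_0)|\leq Ct^\alpha\leq1$. Also $\scal_{g_0}(x)=t^\alpha F_t(x/t)$, where the functions $F_t$ are radial and uniformly bounded in $C^2$. Hence
$$|\scal_{g_0}(x)-\scal_{g_0}(0)|\leq Ct^\alpha\min\{1,|x|^2/t^2\}\leq C|x|^\alpha,$$
so \eqref{eqn:taylor} holds with $K$ independent of $t$. On the other hand,
$$\inf_\Omega\scal_g-\scal_{g_0}(0)=4n(n-1)t^\alpha,\qquad\sigma\leq Ct^{\alpha+2+n/q}.$$
Letting $t\to0$ shows that Corollary~\ref{cor:point} fails for any exponent larger than $\alpha/(\alpha+2+n/q)$.

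\end{document}
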